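\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\z{\mathbb{Z}_2\times\mathbb{Z}_2}
\newcommand\g{\mathfrak{g}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\diag{\operatorname{diag}}
\newcommand\GL{\mathrm{GL}}
\newcommand\gll{\mathrm{gl}}
\newcommand\sll{\mathrm{sl}}
\newcommand\soo{\mathrm{so}}
\newcommand\spp{\mathrm{sp}}

\begin{document}

\title{Classical $\z$-symmetric spaces by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local $\z$-symmetric space is a pair $(\g,\g_e)$, where $\g_e$ is the identity component of a $\z$-grading of a Lie algebra $\g$. For $\g$ complex, simple and classical, a theorem of Bahturin and Goze \cite{BG} lists these pairs and asserts that the pair determines the grading up to weak equivalence. We give a short proof of both parts, type $D_4$ included. It needs only the description of $\Aut\g$ and linear algebra, and it treats all four series at once.
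\end{abstract}

\section{Introduction}

Let a finite abelian group $\Gamma$ act by automorphisms on a connected Lie group $G$, and let $H$ be an open subgroup of the group of fixed points. The quotient $G/H$ is a \emph{$\Gamma$-symmetric space}, a notion due to Lutz \cite{L}. For $\Gamma=\Z_2$ these are the usual symmetric spaces. For $\Gamma=\z$ they are described locally by $\z$-gradings of the Lie algebra $\g$ of $G$.

Bahturin and Goze \cite[Theorem 14]{BG} classified the local spaces for classical simple complex $\g$. They specialize, case by case, the structure theory of graded matrix algebras and their involutions (see \cite{BShZ,BZ}). That theory has since given the classification of gradings by all abelian groups \cite{BK,EK}. Kollross \cite{K} treated the exceptional algebras and gave a separate analysis of $\soo(8)$. Huang and Yu \cite{HY} found the Klein four subgroups of the automorphism group of every compact simple Lie algebra. They start from Cartan's list of involutions and classify the involutions in each centralizer.

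The work closest to ours is Yu's study of elementary abelian $2$-subgroups \cite[Section 2]{Y}. He lifts automorphisms to matrices and records the signs of their squares and commutators. The unitary, orthogonal, symplectic and twisted unitary cases are handled in turn, with the help of Cartan's classification in type $A$ and of a theorem comparing orthogonal and symplectic conjugacy with unitary conjugacy. The signs in Lemma \ref{ltriple} below are his, normalized differently. The normal form of two anticommuting involutions is classical and appears in both \cite{BG} and \cite{Y}. Homogeneous bilinear forms on graded spaces are used systematically by Elduque \cite{E}. That a single $\z$-grading of $\soo(8)$ can be realized by matrices is observed in \cite{BG}.

Two things shorten the proof given here. First, every identity component, in every series and for inner and outer gradings alike, is the centralizer of two operators in the Lie algebra of one bilinear form. Taking eigenspaces then yields the whole list from three normal forms. Second, uniqueness is read off from the action of $\g_e$ on the natural module. An element with eigenvalues $1,-1,0,\ldots,0$ separates commuting from anticommuting operators, and the same element disposes of triality. We use no classification of gradings, of involutions or of symmetric spaces.

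\section{Gradings and automorphisms}

\subsection{Definitions}

All vector spaces are complex, and $P=\z$ has identity element $e$.

\begin{definition}
A \emph{$P$-grading} of a Lie algebra $\g$ is a decomposition $\g=\bigoplus_{p\in P}\g_p$ such that $[\g_p,\g_q]\subset\g_{pq}$. The pair formed by $\g$ and its subalgebra $\g_e$ is a \emph{local $\z$-symmetric space}. Two gradings $(\g_p)$ and $(\g'_p)$ are \emph{weakly equivalent} if $\g'_p=\pi(\g_{\omega(p)})$ for some $\pi\in\Aut\g$, $\omega\in\Aut P$ and all $p$. Their pairs are \emph{isomorphic} if $\g'_e=\pi(\g_e)$ for some $\pi\in\Aut\g$.
\end{definition}

Components may vanish. Thus ordinary symmetric pairs are included, as they are in \cite{BG}, and so is the trivial pair $(\g,\g)$.

\subsection{The group of a grading}\label{ssgroup}

Let a character $\chi\in\widehat P$ act on $\g_p$ as the scalar $\chi(p)$. This identifies $P$-gradings with homomorphisms $\widehat P\to\Aut\g$. We write $\Gamma$ for the image, so that $\g_e=\g^\Gamma$. Two linear maps from $\widehat P\cong\mathbb{F}_2^2$ onto the same space differ by an automorphism of $\widehat P$. Hence \emph{two gradings are weakly equivalent exactly when their groups $\Gamma$ are conjugate in $\Aut\g$}.

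\subsection{The classical algebras}

For a bilinear form $\Phi$ on a space $V$ of dimension $n$, put
$$K(V,\Phi)=\{X\in\sll(V)\mid \Phi(Xx,y)+\Phi(x,Xy)=0\ \mbox{ for all } x,y\in V\}.$$
We consider three \emph{kinds} of forms: zero, nondegenerate symmetric, and nondegenerate skew-symmetric. The last two kinds are called \emph{opposite}. The corresponding algebras are $\sll(n)$, $\soo(n)$ and $\spp(n)$; whenever we write $\spp(k)$, the number $k$ is even. Kind and dimension determine a form up to isometry.

From now on $\g\subset\gll(V)$ is one of
$$\sll(n),\ n\ge2;\qquad \soo(n),\ n=5\mbox{ or }n\ge7;\qquad \spp(n),\ n\ge6.$$
For $A\in\GL(V)$ let $\Ad A$ be the conjugation $X\mapsto AXA^{-1}$. For any nondegenerate bilinear form $\Phi$, define $\theta_\Phi\in\Aut\sll(V)$ by
$$\Phi(\theta_\Phi(X)x,y)=-\Phi(x,Xy).$$
Its fixed algebra is $K(V,\Phi)$. We shall use two textbook facts; see \cite[Chapter IX]{J} and \cite[Lecture 20]{FH}.

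\begin{enumerate}
\item[(F1)] If $\g=\sll(n)$ and $n\ge3$, the conjugations form a subgroup of index $2$ in $\Aut\g$, and the other automorphisms are the $\theta_\Phi$. For all remaining $\g$ except $\soo(8)$, every automorphism is a conjugation.

\item[(F2)] The algebra $\soo(8)$ has three irreducible modules of dimension $8$: the natural one, with weights $\pm\varepsilon_i$, and two half-spin modules, with weights of the form $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$. Twisting by automorphisms permutes the three isomorphism classes transitively, and $\Ad\mathrm{SO}(8)$ fixes each of them.
\end{enumerate}

By transitivity, any of the three modules in (F2) can serve as $V$. A $2$-group acting on three objects has a fixed point, so \emph{for $\soo(8)$ we always choose a module $V$ whose class is fixed by $\Gamma$}. This says precisely that $\Gamma$ consists of conjugations by elements of $\GL(V)$.

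\section{Classification of the local spaces}

\subsection{Reduction to a form and two operators}

The two classes in the next lemma extend those used in \cite{BG} for type $A$.

\begin{lemma}\label{ltriple}
For each $P$-grading of $\g$ there are a form $\Phi$ of one of the three kinds, operators $A,B$ on $V$, and signs $\lambda,\mu$ such that
\begin{equation}\label{etriple}
\begin{gathered}
A^2=B^2=I,\qquad AB=\pm BA,\\
\Phi(Ax,Ay)=\lambda\Phi(x,y),\qquad \Phi(Bx,By)=\mu\Phi(x,y),
\end{gathered}
\end{equation}
and one of the following holds.
\begin{itemize}
\item Class {\rm I}: $\g=K(V,\Phi)$ and $\Gamma=\langle\Ad A,\Ad B\rangle$.
\item Class {\rm II}: $\g=\sll(V)$, $n\ge3$, $\Phi\ne0$, $B=I$ and $\Gamma=\langle\Ad A,\theta_\Phi\rangle$.
\end{itemize}
Conversely, all such data come from gradings. In both classes, $\g_e$ is the centralizer of $A$ and $B$ in $K(V,\Phi)$.
\end{lemma}

\begin{proof}
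If $\Gamma$ consists of conjugations, take generators $\Ad A$, $\Ad B$ and let $\Phi$ be the form defining $\g$. Otherwise (F1) gives $\g=\sll(V)$, $n\ge3$, and generators $\Ad A$, $\theta_\Phi$; then put $B=I$.

By Schur's lemma, $A^2$, $B^2$ and $ABA^{-1}B^{-1}$ are scalars. Rescale so that $A^2=B^2=I$. Squaring $ABA^{-1}=cB$ gives $c=\pm1$.

Again by Schur's lemma, $\Phi$ is determined up to a scalar by $K(V,\Phi)$ in the first case and by $\theta_\Phi$ in the second. Since $\Ad A$ preserves the former, respectively commutes with the latter, $\Phi(Ax,Ay)=\lambda\Phi(x,y)$ for a scalar $\lambda$. If $\Phi\neq0$, then $A^2=I$ forces $\lambda=\pm1$. The same applies to $B$. If $\Phi=0$, we agree that $\lambda=\mu=1$. In the second case the transposed form satisfies $\theta_{\Phi^t}=\theta_\Phi^{-1}=\theta_\Phi$. So $\Phi^t$ is a multiple of $\Phi$, necessarily $\pm\Phi$.

Conversely, for such data the two stated generators are commuting automorphisms of $\g$ with trivial squares. The last assertion describes their common fixed points.
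\end{proof}

We record one computation. If $\Phi^t=\epsilon\Phi\neq0$, $C^2=I$ and $\Phi(Cx,Cy)=-\Phi(x,y)$, then
\begin{equation}\label{eopp}
\Phi(Cy,x)=-\Phi(y,Cx)=-\epsilon\,\Phi(Cx,y).
\end{equation}
Thus the form $\Phi(Cx,y)$ is of the kind opposite to $\Phi$.

\subsection{Commuting operators}\label{sscomm}

Let $AB=BA$. Then $V$ is the direct sum of four joint eigenspaces $V_s$, $s\in\{\pm1\}^2$, which we call \emph{blocks}. Blocks may be zero, and in Class II at least two of them are. By (\ref{etriple}),
$$\Phi(V_s,V_t)=0\quad\mbox{unless}\quad st=(\lambda,\mu).$$
The operators $\pm I,\pm A,\pm B,\pm AB$ are exactly the changes of sign on an even number of the four blocks. Hence, in either class, $\Gamma$ depends only on $\Phi$ and the \emph{unordered} family of blocks. The algebra $\g_e$ consists of the elements of $K(V,\Phi)$ that preserve every block.

\medskip
\noindent\textit{Case} (a): $(\lambda,\mu)=(1,1)$. The blocks are mutually orthogonal, so each carries a form of the same kind as $\Phi$. This kind and the block dimensions $k_1,\ldots,k_4$ determine the decomposition up to isometry. If $\Phi\neq 0$, then $\g_e=\bigoplus_sK(V_s,\Phi|_{V_s})$. If $\Phi=0$, then $\g_e$ consists of all traceless block diagonal operators.

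\medskip
\noindent\textit{Case} (b): $(\lambda,\mu)\ne(1,1)$. Here $\Phi\ne0$, the blocks are totally isotropic, and $\Phi$ matches them in two dual pairs:
$$V=(U_1\oplus U_1^*)\perp(U_2\oplus U_2^*).$$
Choosing dual bases, we see that the kind of $\Phi$ and the numbers $k_i=\dim U_i$ determine the decomposition up to isometry. An element of $\g_e$ is arbitrary on $U_i$ and acts on $U_i^*$ by the negative transpose. So $\g_e=\gll(U_1)\oplus\gll(U_2)$.

In Class II we may take $U_2=0$, and the kind of $\Phi$ is immaterial. Indeed, put $\Psi(x,y)=\Phi(Ax,y)$. Then $\theta_\Psi=\Ad A\circ\theta_\Phi$, so replacing $\Phi$ by $\Psi$ changes neither $\Gamma$, nor the blocks, nor $\lambda=-1$. By (\ref{eopp}) it reverses the kind.

\medskip
\noindent\textbf{Conclusion.} Commuting operators give the pairs in Table 1. A row, together with $\g$ and the unordered numbers $k_i\ge0$, determines $\Gamma$ up to conjugacy. Every entry occurs, because the decompositions above define operators satisfying (\ref{etriple}).

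\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & Class & $\g$ & $\g_e$ & Table in \cite{BG}\\
\hline\hline
(a) & I & $\sll(n)$ & $\sll(n)\cap\bigoplus_{i=1}^4\gll(k_i)$ & 3\\
(a) & I & $\soo(n)$ & $\bigoplus_{i=1}^4\soo(k_i)$ & 1\\
(a) & I & $\spp(n)$ & $\bigoplus_{i=1}^4\spp(k_i)$ & 1\\
(a) & II & $\sll(n)$ & $\soo(k_1)\oplus\soo(k_2)$ & 4\\
(a) & II & $\sll(n)$ & $\spp(k_1)\oplus\spp(k_2)$ & 4\\
\hline
(b) & I & $\soo(n)$ or $\spp(n)$ & $\gll(k_1)\oplus\gll(k_2)$ & 1\\
(b) & II & $\sll(n)$ & $\gll(k_1)$ & 4\\
\hline
\end{tabular}

\medskip
\textit{Table 1. Here $n=\sum k_i$ in Case {\rm(a)} and $n=2\sum k_i$ in Case {\rm(b)}.}
\end{center}

\subsection{Anticommuting operators}\label{ssanti}

\noindent\textit{Case} (c): $AB=-BA$. This happens only in Class I. The operators $A$, $B$, $iAB$ have square $I$ and anticommute in pairs, and any two of them define the same group $\Gamma$. Each multiplies $\Phi$ by a sign. Two of three signs must agree, so we may assume $\lambda=\mu$.

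Let $W=\ker(A-I)$ and $m=\dim W$. Then $BW=\ker(A+I)$. Using $B$ to identify $V=W\oplus BW$ with $W\oplus W$, we get from (\ref{etriple})
$$A=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
B=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\Psi&0\\0&\Psi\end{pmatrix}\ \mbox{ or }\
\begin{pmatrix}0&-\Psi\\ \Psi&0\end{pmatrix},$$
according as $\lambda=1$ or $\lambda=-1$. For $\lambda=1$, the form $\Psi=\Phi|_W$ has the same kind as $\Phi$. For $\lambda=-1$, the form $\Psi(x,y)=\Phi(Bx,y)$ on $W$ is nondegenerate and has the opposite kind, by (\ref{eopp}). The operators commuting with $A$ and $B$ are those of the form $\diag(Y,Y)$, so for both signs
$$\g_e=\{\diag(Y,Y)\mid Y\in K(W,\Psi)\}.$$

\noindent\textbf{Conclusion.} Anticommuting operators give the pairs in Table 2. The algebra $\g$ and the kind of $\Psi$ determine the three matrices up to a change of basis in $W$, and hence $\Gamma$ up to conjugacy. The same matrices show that every entry occurs.

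\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\g$ & $\g_e$ & Table in \cite{BG}\\
\hline\hline
$\sll(2m)$ & $\sll(m)$ & 3\\
$\soo(2m)$ or $\spp(2m)$ & $\soo(m)$ & 2\\
$\soo(2m)$ or $\spp(2m)$ & $\spp(m)$ & 2\\
\hline
\end{tabular}

\medskip
\textit{Table 2}
\end{center}

Splitting our rows according to $\g$ and the number of nonzero $k_i$, and omitting the trivial pair, gives the four tables of \cite{BG}. (Class II rows make sense for $n=2$ too, but by (F1) they then repeat Class I.)

\subsection{Recovering the grading from the isotropy subalgebra}

In Cases (a) and (b) with $\Phi\neq0$, \emph{some block has dimension at least $2$}. Indeed, in Class I there are four blocks and $n\ge5$, while in Class II there are at most two nonzero blocks and $n\ge3$. It follows that
\begin{equation}\label{eH}
\mbox{in Cases (a) and (b), $\g_e$ contains an operator } H\sim\diag(1,-1,0,\ldots,0).
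\end{equation}
If $\Phi=0$, take $H$ diagonal in a basis adapted to the blocks. In the rest of Case (a), take it in a summand $\soo(k_i)$ or $\spp(k_i)$ with $k_i\ge2$. In Case (b), take the element given by a projection of rank one in some $\gll(U_i)$.

\begin{lemma}\label{lrec}
The subalgebras $\g_e\subset\g\subset\gll(V)$ determine the row of Table {\rm1} or {\rm2}, and its parameters up to order.
\end{lemma}

\begin{proof}
In Case (c), every eigenvalue of every element of $\g_e$ has even multiplicity. By (\ref{eH}), this distinguishes (c) from (a) and (b). If $\g=\sll(V)$, then $\Psi=0$; otherwise $\dim\g_e=m(m\mp1)/2$ gives the kind of $\Psi$.

There remain Cases (a) and (b). The class is in doubt only for $\g=\sll(V)$, $n\ge3$. In Class I, $\g_e$ then contains $\diag(1,1,-2,0,\ldots,0)$ in a suitable basis. In Class II, $\g_e\subset K(V,\Phi)$ with $\Phi\ne0$, so the spectrum of each element is symmetric about $0$. Thus the class is determined, and with it whether $\Phi=0$. If $\Phi=0$, the nonzero $k_i$ are the dimensions of the composition factors of the $\g_e$-module $V$.

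Now let $\Phi\ne0$, and consider the composition factors of $V$ again.
\begin{itemize}
\item In Case (b) they are the nonzero blocks. None is self-dual, since the identity of $\gll(U_i)$ acts as $1$ on $U_i$ and as $-1$ on $U_i^*$.
\item In Case (a) they are the nonzero blocks, which are self-dual, except that the block of each summand $\soo(2)$ splits into two nontrivial lines. Blocks of dimension $1$ are trivial modules.
\end{itemize}
So Case (b) holds exactly when some factor of dimension at least $2$ is not self-dual. In both cases the factors give the numbers $k_i$; in Case (a), every two nontrivial lines count as one block of dimension $2$. Finally, in Case (a), $\dim\g_e=\sum k_i(k_i\mp1)/2$ gives the kind of $\Phi$.
\end{proof}

For $\soo(8)$ the choice of $V$ depended on $\Gamma$. To compare two gradings we need a choice that suits both.

\begin{lemma}\label{ltri}
If two $P$-gradings of $\soo(8)$ have the same identity component, their groups $\Gamma$ and $\Gamma'$ fix a common class among the three in {\rm(F2)}.
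\end{lemma}

\begin{proof}
Choose $V$ for $\Gamma$. In Cases (a) and (b), the element $H$ of (\ref{eH}) has the eigenvalue $1$ on $V$, but only the eigenvalues $\pm\frac12$ on the other two modules. Since $\Gamma'$ fixes $H$, it fixes the class of $V$.

In Case (c), $A$ has the eigenvalues $1$ and $-1$ four times each, so $\det A=\det(iA)=1$. One of $A$, $iA$ preserves $\Phi$, and therefore lies in $\mathrm{SO}(8)$. The same holds for $B$. Hence $\Gamma$ fixes all three classes, and we take any class fixed by $\Gamma'$.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}[Bahturin--Goze]\label{tmain}
Let $\g$ be a complex simple Lie algebra of type $A_l$ $(l\ge1)$, $B_l$ $(l\ge2)$, $C_l$ $(l\ge3)$ or $D_l$ $(l\ge4)$. Up to isomorphism, the local $\z$-symmetric spaces $(\g,\g_e)$ are exactly the pairs of Tables {\rm1} and {\rm2}, embedded as in \S\ref{sscomm} and \S\ref{ssanti}. Two $\z$-gradings of $\g$ are weakly equivalent if and only if their pairs are isomorphic.
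\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{ltriple} and the two Conclusions. Weakly equivalent gradings clearly have isomorphic pairs. Conversely, let two gradings have isomorphic pairs. After applying an automorphism, we may assume $\g_e=\g'_e$. We can use the same module $V$ for both; for $\soo(8)$ this is Lemma \ref{ltri}. By Lemma \ref{lrec}, the gradings belong to the same row and have the same parameters. By the Conclusions their groups are conjugate, and by \S\ref{ssgroup} they are weakly equivalent.
\end{proof}

\noindent\textbf{Remarks.} 1. The uniqueness assertion concerns $\g_e$ as a subalgebra of $\g$, as in the definition of a local space in \cite{BG}. It would be false for the abstract isomorphism type of $\g_e$. In $\soo(7)$, the block dimensions $(3,3,1,0)$ and $(4,1,1,1)$ give the isomorphic algebras $\soo(3)\oplus\soo(3)$ and $\soo(4)$. The other three components have dimensions $k_1k_2+k_3k_4$, $k_1k_3+k_2k_4$ and $k_1k_4+k_2k_3$. These are $9,3,3$ for the first grading and $5,5,5$ for the second.

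2. For $\soo(8)$, triality makes some different entries of the tables isomorphic as pairs, as noted in \cite{K}. By Theorem \ref{tmain}, the corresponding gradings are then weakly equivalent.

\end{document}
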